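\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bdp}{\mathbf{Bdp}}
\newcommand{\RStck}{\mathbf{RStck}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{\bf Virtual Classes of Character Stacks via Fundamental Groups}
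\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short construction of the lax monoidal Topological Quantum Field Theory of Gonz\'alez-Prieto, Hablicsek and Vogel, which computes the virtual classes of $G$-character stacks over $\BG$. We join all the basepoints of a bordism to one new point. Every space then becomes connected, and both functoriality and lax monoidality follow from the ordinary Seifert--van Kampen theorem. We obtain the same modules and the same maps, for every algebraic group and in every dimension.

We also compute the classes of the character stacks of closed orientable surfaces for $\AGL_1$ and $\GG_m\rtimes\ZZ/2\ZZ$ by equivariant changes of variables, with no matrix to compute or diagonalize.
\end{abstract}

\section{Introduction}

Fix a field $k$ and an algebraic group $G$ over it. To a compact connected manifold $W$ one attaches the representation variety $R_G(W)=\Hom(\pi_1(W),G)$ and its quotient by conjugation, the character stack
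\[ \X_G(W)=[R_G(W)/G]. \]
Regarded over the classifying stack $\BG$, it has a class in the Grothendieck ring $\K(\RStck/\BG)$ of representable stacks. This class records $R_G(W)$ up to $G$-equivariant cutting and pasting.

\subsection*{The TQFT of character stacks}

Gonz\'alez-Prieto, Hablicsek and Vogel \cite[Theorem 4.13]{GHV} showed that this class can be computed by cutting $W$ into bordisms. We state their theorem together with the description of the functor, since the description is what makes it useful. Here $\Bdp_n$ is the category of $n$-dimensional bordisms carrying a finite set $A$ of basepoints, and $\X_G(-,A)$ is the character stack with several basepoints (see Section \ref{sec:tqft}).

\begin{theorem*}
For every $n\geq1$ and every algebraic group $G$, there is a symmetric lax monoidal functor
\[ Z\colon\Bdp_n\to\K(\RStck/\BG)\text{-}\Mod \]
that sends a closed $n$-manifold $(W,A)$ to multiplication by $[\X_G(W,A)]$. It assigns to an object $(M,A)$ the module $\K(\RStck/\X_G(M,A))$, and to a bordism the pull-push map along the restrictions to its two ends.
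\end{theorem*}

Theories of this kind originate in the work of Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM}. They are usually built by composing a field theory, valued in a category of spans, with a quantization functor \cite{GP,HV,GHV,GHV2,AC}. In \cite{GHV}, the first functor rests on Brown's van Kampen theorem for groupoids \cite{Brown} and on cartesian squares of quotient stacks. The second rests on a base change identity and on independence of the representative of a span. Monoidality is then checked for each of them. Groupoids enter because bordisms are glued along manifolds that may be disconnected \cite[Remark 4.19]{GHV}.

Our proof removes the disconnectedness. We join each basepoint by an edge to a common vertex, and take the fundamental \emph{group} of the result. Gluing becomes an amalgamated product of groups, and disjoint union is the case where the amalgamation is over the trivial group. A bordism acts on a family of representations by extending them in all possible ways. Functoriality says only that a representation can be extended to an amalgamated product one factor at a time. Thus the construction needs no groupoids, no category of spans and no base change identity. It consists of Proposition \ref{prop:gluing} and the proof of Theorem \ref{thm:main}. Lemmas \ref{lem:descent} and \ref{lem:comparison} translate the result into the language of \cite{GHV}, and no result of that paper is used.

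The functor and its pull-push formula are due to the authors cited above. The group we use is classical: it is the universal group of the fundamental groupoid, in the sense of Higgins \cite{Higgins}. Representation varieties of spaces with cone points are studied in \cite{GL}, and the introduction of \cite{GHV} mentions cone-like bordisms as a way of keeping the $G$-action, without pursuing it. For surfaces, Vogel \cite{Vogel} defines operators directly, but they do not form a TQFT. Finally, if nothing is required of the modules, the existence of some lax monoidal functor with the given values is formal, by the universal construction of \cite{BHMV,IKO}. That construction takes the virtual classes as input; we discuss it in Remark \ref{rem:universal}.

\subsection*{$\AGL_1$-character stacks}

The second theorem in the introduction of \cite{GHV} concerns the closed orientable surface $\Sigma_g$ of genus $g$. Write $q=[\Aff^1_k]$, with trivial action.

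\begin{theorem*}
For $G=\AGL_1$ and $g\geq 1$, the class $[\X_G(\Sigma_g)]\in\K(\RStck/\BG)$ equals
\[ [\BG]+\big((q-1)^{2g}-1\big)[\GG_a/G]+\frac{q^{2g}-1}{q-1}[\GG_m/G]+\frac{q^{2g-2}-1}{q-1}\big((q-1)^{2g}-1\big)[\AGL_1/G]. \]
\end{theorem*}

The original proof computes the handle operator case by case and diagonalizes an $8\times8$ matrix. In Section \ref{sec:agl}, we start from the bilinear equation used in \cite[Section 3]{GLM2} for the non-equivariant class, and one substitution separates the action.

\subsection*{A non-connected group}

In Section \ref{sec:dihedral}, we obtain a two-term formula for $G=\GG_m\rtimes\ZZ/2\ZZ$ in the same way. We also point out that the six-term formula of \cite[Theorem 6.3]{GHV} needs a relation that does not hold in $\K(\RStck/\BG)$.

\section[Representable stacks over BG]{Representable stacks over $\BG$}

In this section, we recall the Grothendieck groups involved and express them in terms of group actions. All stacks are algebraic and of finite type over $k$.

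For a stack $\mathfrak S$, the group $\K(\RStck/\mathfrak S)$ has one generator for each isomorphism class of representable separated morphisms $\mathfrak Y\to\mathfrak S$. The only relations are the scissor relations $[\mathfrak Y]=[\mathfrak Y']+[\mathfrak Y\setminus\mathfrak Y']$, for $\mathfrak Y'\subset\mathfrak Y$ closed. The fiber product over $\BG$ makes $\K(\RStck/\BG)$ a ring, and makes $\K(\RStck/\mathfrak S)$ a module over it when $\mathfrak S$ lies over $\BG$. For a representable separated morphism $f$, we write $f_!$ for composition with $f$ and $f^*$ for pullback along $f$.

\begin{definition}
A \emph{$G$-space} is a separated algebraic space of finite type over $k$ with an action of $G$. For a $G$-space $S$, let $\K^G(S)$ be the group generated by the isomorphism classes of equivariant morphisms $Y\to S$ of $G$-spaces, modulo the scissor relations for $G$-stable closed subspaces of $Y$. The cartesian product makes it a module over the ring $\K^G=\K^G(\Spec k)$.
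\end{definition}

The following is standard descent.

\begin{lemma}\label{lem:descent}
The assignment $Y\mapsto[Y/G]$ identifies $\K^G(S)$ with $\K(\RStck/[S/G])$, compatibly with the ring and module structures. For an equivariant morphism $f\colon S'\to S$, the map $f_!$ corresponds to composition with $f$, and $f^*$ to $Y\mapsto Y\times_SS'$.
\end{lemma}

\begin{proof}
The inverse is pullback along the $G$-torsor $S\to[S/G]$. Indeed, the pullback of $[Y/G]$ is $Y$. Conversely, the pullback $Y$ of a stack $\mathfrak Y$ is a $G$-torsor over $\mathfrak Y$, so $\mathfrak Y\simeq[Y/G]$. Being representable, separated, of finite type, or an open or closed immersion can be tested on this fppf cover (for representability, see \cite[Tag 04ZP]{Stacks}). Hence generators and relations correspond. The compatibilities hold because pullback preserves composites and fiber products.
\end{proof}

We write $[Y/G]$ for the class of a $G$-space $Y$ in $\K^G=\K(\RStck/\BG)$, so that $[\BG]=1$.

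For a finitely generated group $\Gamma$, let $R_G(\Gamma)$ be the functor $T\mapsto\Hom(\Gamma,G(T))$ on $k$-schemes. A choice of $m$ generators represents it by a closed subscheme of $G^m$, so it is a $G$-space under conjugation. Below, we describe spaces by their $T$-points. All bijections will be natural in $T$, and hence isomorphisms.

\section{Constructing the TQFT}\label{sec:tqft}

\subsection{Bordisms and their groups}

A \emph{pair} $(X,A)$ is a compact smooth manifold, possibly empty or with boundary, together with a finite subset meeting every component. The objects of $\Bdp_n$ are the closed pairs of dimension $n-1$. A morphism $(M_1,A_1)\to(M_2,A_2)$ is a pair $(W,A)$, where $W$ is a bordism from $M_1$ to $M_2$ and $A\cap M_i=A_i$. It is taken up to diffeomorphisms of pairs that fix the $M_i$. Composition glues the manifolds and takes the union of the basepoints, and the monoidal product is the disjoint union. As in \cite{GHV}, components of length zero are allowed; they provide the identities and the symmetry. Orientations play no role, and may be imposed or not.

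\begin{definition}
For a pair $(X,A)$, let $\widehat X$ be obtained from $X$ by adding a vertex $\star$ and, for every $a\in A$, an edge $e_a$ from $\star$ to $a$. We set
\[ \Gamma_X=\pi_1(\widehat X,\star),\qquad R(X)=R_G(\Gamma_X),\qquad \X_G(X,A)=[R(X)/G]. \]
\end{definition}

We usually omit $A$ from the notation. The space $\widehat X$ is path connected and homotopy equivalent to a finite complex, so $\Gamma_X$ is finitely generated. An inclusion of pairs $M\subset X$ induces an equivariant restriction $R(X)\to R(M)$, written $\tau\mapsto\tau|_M$. If $X=\varnothing$, then $\widehat X=\{\star\}$ and $R(X)=\Spec k$. If $X$ is connected with one basepoint, then $\Gamma_X=\pi_1(X)$, and $\X_G(X,A)$ is the usual character stack.

In \cite{GHV}, the representation variety of a pair is defined through the groupoid $\Pi(X,A)$ of homotopy classes of paths with endpoints in $A$. The next lemma, applied to $H=G(T)$, shows that the definitions agree. It is needed for nothing else. Paths are composed from left to right.

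\begin{lemma}\label{lem:comparison}
For any group $H$, homomorphisms $\Gamma_X\to H$ correspond bijectively to functors $\Pi(X,A)\to H$, naturally in $H$ and in $(X,A)$.
\end{lemma}

\begin{proof}
Send $\rho$ to the functor whose value on a path $\gamma$ from $a$ to $b$ is $\rho(e_a\gamma e_b^{-1})$. This is natural. To see that it is bijective, choose a basepoint $a_i$ in each component, and a path $f_a$ from $a_i$ to each basepoint $a$ of that component, with $f_{a_i}$ constant. Every arrow is uniquely of the form $f_a^{-1}\gamma f_b$ with $\gamma\in\pi_1(X,a_i)$. So a functor amounts to homomorphisms $\pi_1(X,a_i)\to H$ and arbitrary values on the $f_a$ with $a\neq a_i$. A homomorphism $\Gamma_X\to H$ amounts to the same data: attaching the edges $e_{a_i}$ gives the free product of the $\pi_1(X,a_i)$, and each further edge adds the free generator $e_{a_i}f_ae_a^{-1}$.
\end{proof}

We use the Seifert--van Kampen theorem in its ordinary form \cite[Theorem 1.20]{Hatcher}: if $U$ and $U'$ are open, and $U$, $U'$ and $U\cap U'$ are path connected and contain the basepoint, then $\pi_1(U\cup U')$ is the pushout $\pi_1(U)*_{\pi_1(U\cap U')}\pi_1(U')$.

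\begin{proposition}\label{prop:gluing}
Let $X\cup_MX'$ be the composite of two bordisms along $M$, or the disjoint union of two pairs, with $M=\varnothing$. Then $\Gamma_{X\cup_MX'}=\Gamma_X*_{\Gamma_M}\Gamma_{X'}$. Consequently, restriction gives an isomorphism of $G$-spaces
\begin{equation}\label{eq:gluing}
R(X\cup_MX')\simeq\{(\tau,\tau')\in R(X)\times R(X') : \tau|_M=\tau'|_M\}.
\end{equation}
\end{proposition}

\begin{proof}
The space attached to $X\cup_MX'$ is $\widehat X\cup\widehat{X'}$, and $\widehat X\cap\widehat{X'}=\widehat M$ is path connected. It remains to thicken these subspaces to open ones. Let $N\subset\widehat X$ be the union of $\widehat M$, a small open neighborhood of $\star$, and an open collar of $M$ containing no basepoint outside $M$. (Components of length zero need no collar.) Then $N$ is open in $\widehat X$ and deformation retracts onto $\widehat M$. Define $N'\subset\widehat{X'}$ likewise, and apply the theorem to $U=\widehat X\cup N'$ and $U'=N\cup\widehat{X'}$. Formula \eqref{eq:gluing} is the universal property of the pushout, with target $G(T)$.
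\end{proof}

\subsection{The stacky TQFT}

\begin{theorem}\label{thm:main}
For every $n\geq1$ and every algebraic group $G$, there is a symmetric lax monoidal functor $Z\colon\Bdp_n\to\K(\RStck/\BG)\text{-}\Mod$ with the following properties.
\begin{enumerate}
\item[(i)] On objects, $Z(M,A)=\K(\RStck/\X_G(M,A))$. In particular, $Z(\varnothing)=\K(\RStck/\BG)$.
\item[(ii)] On morphisms, $Z(W,A)=(r_2)_!\circ r_1^*$, where $r_i\colon\X_G(W,A)\to\X_G(M_i,A_i)$ are the restrictions.
\item[(iii)] If $W$ is closed, then $Z(W,A)(1)=[\X_G(W,A)]$. For $W$ connected with one basepoint, this is $[\X_G(W)]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z(M)=\K^G(R(M))$. A generator is a $G$-space $Y$ with an equivariant family $y\mapsto\rho_y$ of representations of $\Gamma_M$. For a bordism $W\colon M_1\to M_2$ and a generator $Y$ of $Z(M_1)$, consider the $G$-space of extensions
\[ Y_W=\{(y,\tau)\in Y\times R(W):\tau|_{M_1}=\rho_y\}, \]
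with the family $(y,\tau)\mapsto\tau|_{M_2}$. Up to isomorphism, it depends only on the diffeomorphism class of the bordism. A closed subspace of $Y$ and its complement pull back to a closed subspace of $Y_W$ and its complement, and $(S\times Y)_W=S\times Y_W$ for every $G$-space $S$. Hence $Z(W)[Y]=[Y_W]$ defines a $\K^G$-linear map $Z(M_1)\to Z(M_2)$.

If $W$ is an identity, then $\tau=\rho_y$ and $Y_W=Y$. For a second bordism $W'\colon M_2\to M_3$, formula \eqref{eq:gluing} gives
\[ (Y_W)_{W'}=\{(y,\tau,\tau'):\tau|_{M_1}=\rho_y,\ \tau'|_{M_2}=\tau|_{M_2}\}\simeq Y_{W'\circ W}, \]
and the family on both sides is $\tau'|_{M_3}$. So $Z$ is a functor.

For disjoint unions, \eqref{eq:gluing} reads $R(X\sqcup X')\simeq R(X)\times R(X')$. Therefore, the product of families $[Y]\otimes[Y']\mapsto[Y\times Y']$ defines a map
\[ Z(M)\otimes_{\K^G}Z(M')\to Z(M\sqcup M'). \]
By the same formula, $(Y\times Y')_{W\sqcup W'}\simeq Y_W\times Y'_{W'}$ for bordisms $W$ and $W'$ out of $M$ and $M'$, so this map is natural. As unit we take the identity $\K^G=Z(\varnothing)$. On generators, the associativity, unit and symmetry axioms are given by the usual isomorphisms of cartesian products, which preserve the family on each component. So $Z$ is symmetric lax monoidal.

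If $W$ is closed and $Y=\Spec k$, then $Y_W=R(W)$, which proves (iii). Finally, $Y_W=Y\times_{R(M_1)}R(W)$, so Lemma \ref{lem:descent} gives (i) and (ii).
\end{proof}

\begin{remark}\label{rem:universal}
If one asks only for (iii), there is a formal argument, which is a variant of the universal construction \cite{BHMV,IKO}. The invariant $\chi(C)=[\X_G(C,A)]$ of closed $n$-dimensional pairs is multiplicative under disjoint union. Let $Z_0(M)$ be the $\K^G$-module generated by the bordisms $V\colon\varnothing\to M$, with relations $[V\sqcup C]=\chi(C)[V]$ for $C$ closed. Composition and disjoint union preserve these relations. They make $Z_0$ a symmetric lax monoidal functor, the axioms being inherited from $\Bdp_n$. The map $[C]\mapsto\chi(C)$ identifies $Z_0(\varnothing)$ with $\K^G$, with inverse $1\mapsto[\varnothing]$, and (iii) follows. However, the classes $\chi(C)$ are part of the definition of $Z_0$. It is (i) and (ii) that allow one to compute them.
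\end{remark}

\subsection{The theory in dimension 2}

The definition of $Z(W)$ involves only the homomorphisms $\Gamma_{M_1}\to\Gamma_W\leftarrow\Gamma_{M_2}$. So any diagram $\Delta\to\Gamma\leftarrow\Delta'$ of finitely generated groups defines an operator, and by the same proof, pushouts of diagrams give composites of operators.

Let $\Theta$ be the endomorphism of $Z(S^1)=\K^G(G)$ defined by $\ZZ\to\langle a,b,c\rangle\leftarrow\ZZ$, where the middle group is free and the two generators map to $c$ and $c[a,b]$. Explicitly, $\Theta[Y]$ is $Y\times G^2$ with the family $(y,a,b)\mapsto\rho_y[a,b]$. Let $D\colon\varnothing\to S^1$ and $D^\dagger\colon S^1\to\varnothing$ be the discs with one basepoint. We recover the formula \cite[Corollary 4.16]{GHV} on which the computations of that paper rest.

\begin{corollary}
For all $g\geq0$, we have $[\X_G(\Sigma_g)]=Z(D^\dagger)\circ\Theta^g\circ Z(D)(1)$.
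\end{corollary}

\begin{proof}
The pushout of the $g+2$ diagrams has generators $a_i,b_i$ for $1\leq i\leq g$ and $c_0,\dots,c_g$, with relations $c_i=c_{i-1}[a_i,b_i]$ and $c_0=c_g=1$. This group is $\pi_1(\Sigma_g)$.
\end{proof}

\section[AGL1-character stacks]{$\AGL_1$-character stacks}\label{sec:agl}

In this section, $k$ is arbitrary and $G=\AGL_1$. We write $(s,t)$ for the transformation $x\mapsto sx+t$. We denote by $\GG_a$ the affine line with this action, by $\GG_m$ the punctured line with the action $x\mapsto sx$, and by $\AGL_1$ the group with the action by left multiplication. Since $(s,t)(a,b)=(sa,sb+t)$, we have
\begin{equation}\label{eq:free}
[\AGL_1/G]=[\GG_m/G][\GG_a/G].
\end{equation}
Let $V_m$ be the space $\Aff^m$ on which $(s,t)$ acts as the scalar $s$. Sort its nonzero vectors by the position of the first nonzero coordinate, and divide the later coordinates by that one. The ratios are invariant, so
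\begin{equation}\label{eq:scalar}
[V_m/G]=1+\frac{q^m-1}{q-1}[\GG_m/G],
\end{equation}
where the fraction stands for the polynomial $1+q+\dots+q^{m-1}$.

\begin{theorem}\label{thm:agl}
For $g\geq1$, we have in $\K(\RStck/\BG)$
\[ [\X_G(\Sigma_g)]=[V_{2g}/G]+\big((q-1)^{2g}-1\big)[\GG_a/G][V_{2g-2}/G]. \]
\end{theorem}

Substituting \eqref{eq:scalar} and \eqref{eq:free} gives the formula in the introduction, which is \cite[Theorem 5.6]{GHV}.

\begin{proof}
Write the images of the $2g$ standard generators of $\pi_1(\Sigma_g)$ as $(1-u_i,b_i)$, where $u\in U=(\Aff^1\setminus\{1\})^{2g}$ and $b\in\Aff^{2g}$. The product of the $g$ commutators is the translation by
\[ \omega(u,b)=\sum_{i=1}^g(u_{2i}b_{2i-1}-u_{2i-1}b_{2i}). \]
So $R_G(\Sigma_g)=\{(u,b):\omega(u,b)=0\}$. Conjugation by $(s,t)$ sends $(u,b)$ to $(u,sb+tu)$. In particular, the locus $u=0$ is $V_{2g}$.

Let $U_j\subset U$ be the locus where $u_j$ is the first nonzero coordinate. Over $U_j$, substitute
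\[ b=xu+w,\qquad x=b_j/u_j,\qquad w_j=0. \]
The action becomes $(x,w)\mapsto(sx+t,sw)$. As $\omega(u,u)=0$, the equation becomes $\omega(u,w)=0$. If $j'$ is the index paired with $j$ in $\omega$, the coefficient of $w_{j'}$ in this equation is the unit $\pm u_j$. Hence the equation determines $w_{j'}$ and leaves the other $2g-2$ coordinates free. The part of $R_G(\Sigma_g)$ over $U_j$ is therefore $U_j\times\GG_a\times V_{2g-2}$, with trivial action on $U_j$. Since $\sum_j[U_j]=(q-1)^{2g}-1$, the result follows.
\end{proof}

\section[Character stacks of a non-connected group]{$(\GG_m\rtimes\ZZ/2\ZZ)$-character stacks}\label{sec:dihedral}

In this section, $\operatorname{char}k\neq2$ and $G=\GG_m\sqcup\GG_m\sigma$, where $\sigma^2=1$ and $\sigma x\sigma=x^{-1}$ for $x\in\GG_m$. Both components are regarded as $G$-spaces under conjugation.

\begin{theorem}\label{thm:dihedral}
For $g\geq1$, we have in $\K(\RStck/\BG)$
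\[ [\X_G(\Sigma_g)]=[\GG_m/G]^{2g}+2(4^g-1)[\GG_m\sigma/G][\GG_m/G]^{2g-2}. \]
\end{theorem}

\begin{proof}
Every change of variables below is given by words in the group, and so is equivariant. For $x,y\in\GG_m$, we have
\[ [x,y]=1,\qquad[x,y\sigma]=x^2,\qquad[x\sigma,y]=y^{-2},\qquad[x\sigma,y\sigma]=(x\sigma\cdot y\sigma)^2. \]
Hence each of the three non-identity components of $G^2$ is isomorphic to $\GG_m\sigma\times\GG_m$, in such a way that the commutator is the square of the second coordinate.

The identity component of $G^{2g}$ lies in $R_G(\Sigma_g)$ and gives the first term. In any of the other $4^g-1$ components, some number $r\geq1$ of the $g$ pairs lie outside $\GG_m^2$. That component meets $R_G(\Sigma_g)$ in
\[ \GG_m^{2g-2r}\times(\GG_m\sigma)^r\times\{z\in\GG_m^r:(z_1\cdots z_r)^2=1\}. \]
Dividing the later coordinates by the first identifies $(\GG_m\sigma)^r$ with $\GG_m\sigma\times\GG_m^{r-1}$. Replacing $z_r$ by $z_1\cdots z_r$ identifies the last factor with $\GG_m^{r-1}\times\{\pm1\}$, where $\{\pm1\}$ is central. So the component contributes $2[\GG_m\sigma/G][\GG_m/G]^{2g-2}$, whatever the value of $r$.
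\end{proof}

\begin{remark}
Let $L$ be the class of the line on which $\GG_m$ acts trivially and $\sigma$ acts by $-1$. The expansion in \cite[Theorem 6.3]{GHV} uses the relation $L^2=qL$, through \cite[Lemma 6.2]{GHV}. This relation does not follow from the scissor relations. Over $\mathbb F_p$, the number of rational points fixed by the algebraic group $G$ is an additive invariant, and it equals $1$ on $L^2$ and $p$ on $qL$. For $g=1$, this invariant equals $4$ on $[\X_G(\Sigma_1)]$ and $p+3$ on that expansion. The expansion should therefore be read modulo the ideal generated by $L-q$. The evaluation map of \cite{GHV} kills this ideal, because it identifies the class of a vector bundle with that of the trivial one. So the evaluated formula \cite[Corollary 6.6]{GHV} is unaffected.
\end{remark}

\end{document}
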